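\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{From continued fractions and Hecke operators to Kloosterman sums with modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we bound the Kloosterman sums $S^*(m,n;c)$ whose terms are weighted by the modular symbols of a cusp form of weight two for $\Gamma_0(N)$. For fixed non-zero $m$ and $n$ we prove that $S^*(m,n;c)=O(c^{7/8+\eps})$, with no average over the modulus $c$ and no condition on its factorization. In particular the growth exponent of these sums is smaller than $1$, which is a hypothesis in the cancellation theorem of Diamantis, Friedberg and Str\"omberg. The bound comes from an inequality for modular symbols against an arbitrary function modulo $c$, obtained by writing the Hecke operators in terms of continued fractions.
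\end{abstract}

\section{Introduction}

In \cite{DFS}, N. Diamantis, S. Friedberg and F. Str\"omberg investigated Kloosterman sums formed with modular symbols. These sums go back to the thesis of O'Sullivan and occur in the Fourier coefficients of Poincar\'e series twisted by modular symbols. Let $f$ be a cusp form of weight $2$ for $\Gamma_0(N)$, and write
$$
\{z,w\}=2\pi i\int_z^w f(\tau)\,d\tau\quad(z,w\in\PP(\Q)),\qquad e(x)=e^{2\pi ix}.
$$
For a positive multiple $c$ of $N$, the sum in question is
\begin{equation}\label{S}
S^*(m,n;c)=\sum_{\substack{a,d\bmod c\\ ad\equiv1\bmod c}}\Big\{\frac ac,\infty\Big\}\,e\Big(\frac{ma+nd}{c}\Big)
\end{equation}
(the letters $m$ and $n$ are exchanged in \cite{DFS}). Its size is measured by
$$
\beta=\limsup_{c\to\infty,\ N\mid c}\frac{\log|S^*(m,n;c)|}{\log c}.
$$
Working with a normalized Hecke eigenform of prime level, they proved the following result \cite[Theorem B]{DFS}.

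\begin{thm}[Diamantis, Friedberg, Str\"omberg]\label{thmDFS}
Suppose that $mn\neq0$ and $0<\beta<1$. Then there are finitely many numbers $\alpha_j\in(0,1)$ and $q_j,r_j\in\mathbb C$ such that, for every $\eps>0$,
\begin{equation}\label{sumS}
\sum_{\substack{0<c<x\\ N\mid c}}\frac{S^*(m,n;c)}{c}=\sum_j x^{\alpha_j}(q_j\log x+r_j)+O\big(x^{7\beta/9+\eps}\big).
\end{equation}
\end{thm}

The modular symbols in \eqref{S} are $O(\log 2c)$, so $\beta\le1$. The experiments in \cite{DFS} point to $\beta=1/2$, but the inequality $\beta<1$ is left there as a hypothesis. The usual treatment of Kloosterman sums does not apply: the weight $\{a/c,\infty\}$ has no known algebraic description as a function of $a$ modulo $c$, and the Chinese remainder theorem does not factor the sum.

The closest earlier result is due to Fouvry, Kowalski and Michel \cite{FKM}. Building on the amplification method of Duke, Friedlander and Iwaniec \cite{DFI} and of Bykovskii \cite{By}, they saved a factor $p^{1/8-\eps}$ in sums of Fourier coefficients of $f$ against trace functions modulo a prime $p$. When $c/N$ is prime, an approximate functional equation turns \eqref{S} into sums of that kind, and we claim no novelty in this case. Related sums have been treated for prime powers \cite{BM} and for moduli with a prescribed factorization \cite{LM}. A bound for $\beta$, however, requires all moduli.

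We will prove that $\beta\le7/8$. More precisely, there is an absolute constant $\theta$ such that, for every $f$, every multiple $c$ of $N$ and all non-zero $m$ and $n$,
\begin{equation}\label{main}
S^*(m,n;c)\ll_{f,\eps}(mn,c)^{\theta}\,c^{7/8+\eps}.
\end{equation}
This settles the question whether $\beta<1$. It falls short of the expected exponent $1/2$, which remains open.

In the second section we apply amplification directly to the modular symbols, by means of Manin's description of the Hecke operators with continued fractions. This reduces the problem to correlation sums of the type introduced in \cite{FKM}. In the third section we study these sums for an arbitrary modulus. Individually they can be much larger than $\sqrt c$, and the main point is to control how often this happens. The fourth section contains the proof of \eqref{main} and two consequences. In the last section we comment on the limits of the method.

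Throughout, $\eps$ is an arbitrarily small positive number which may change from one formula to the next. Implied constants may depend on $f$ and $\eps$ unless we say that they are absolute.

\section{Manin symbols and continued fractions}

In this section we recall how continued fractions act on modular symbols and deduce an inequality valid for any function on $\PP(\Z/c\Z)$. We fix a multiple $c$ of $N$. For a matrix $M$ we write $M^*=\det(M)M^{-1}$.

Let $\xi$ be a rational number with convergents $p_i/q_i$ ($0\le i\le s$), and put $p_{-1}=1$, $q_{-1}=0$. The matrices
$$
h_i(\xi)=\begin{pmatrix}p_{i-1}&(-1)^ip_i\\ q_{i-1}&(-1)^iq_i\end{pmatrix}\qquad(0\le i\le s)
$$
lie in $\SL$, and there are $O(\log 2q_s)$ of them. Since $h_i(\xi)$ sends $0$ to $p_i/q_i$ and $\infty$ to $p_{i-1}/q_{i-1}$, for every $g\in\mathrm{GL}(2,\Q)$ we have the telescoping sum
\begin{equation}\label{tele}
\{g\xi,g\infty\}=\sum_{i=0}^s\{gh_i(\xi)0,\ gh_i(\xi)\infty\}.
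\end{equation}

For $g\in\SL$ put
$$
\Phi(g)=\Big\{\frac{g0}{c},\frac{g\infty}{c}\Big\}.
$$
If $\gamma=\mat ABCD\in\SL$ and $c\mid B$, then $\mat{A}{B/c}{cC}{D}\in\Gamma_0(N)$, so $\Phi(\gamma g)=\Phi(g)$. Hence $\Phi(g)$ depends only on the class of the top row of $g$ in $\PP(\Z/c\Z)$, and we regard $\Phi$ as a function on this set. Taking $g=\mat1a01$ gives
\begin{equation}\label{Phia}
\Phi(1:a)=\{a/c,\infty\}.
\end{equation}
Integer matrices with determinant prime to $c$ act on $\PP(\Z/c\Z)$ on the right, and scalar matrices act trivially.

\begin{lem}\label{log}
We have $\Phi(x)\ll\log 2c$ for all $x\in\PP(\Z/c\Z)$.
\end{lem}

\pf Write $\mat100c g=h\mat uv0w$ with $h\in\SL$ and $uw=c$. Then $\Phi(g)=\{h(v/w),h\infty\}$. By \eqref{tele} this is a sum of $O(\log2c)$ terms $\{h'0,h'\infty\}$ with $h'\in\SL$. Such a term depends only on the coset $\Gamma_0(N)h'$, so it is bounded. \epf

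For a prime $\ell$, let $\HH_\ell$ be the set consisting of $\mat100\ell$ and of all the matrices
$$
\begin{pmatrix}\ell&-j\\0&1\end{pmatrix}h_i(j/\ell)\qquad(0\le j<\ell).
$$
The identity in the next proposition is due to Manin \cite{Ma}; see also \cite{Me} and \cite[\S2.4]{Cr}. We give the proof because we need this particular set of matrices. The symbol $\|\cdot\|$ denotes the maximum norm.

\begin{prop}\label{hecke}
(i) Each coset $M\,\SL$ contains $O(\log\ell)$ elements of $\HH_\ell$, and $|\HH_\ell|\ll\ell\log\ell$.

(ii) The rows $v_1,v_2$ of an element of $\HH_\ell$ satisfy $\|v_1\|\,\|v_2\|\le\ell$.

(iii) If $\ell\nmid c$ and $T_\ell f=a_\ell f$, then
$$
a_\ell\,\Phi(x)=\sum_{M\in\HH_\ell}\Phi(xM)\qquad(x\in\PP(\Z/c\Z)).
$$
\end{prop}

\pf The $\ell+1$ matrices $\mat100\ell$ and $\mat\ell{-j}01$ have distinct column lattices, which gives (i). Statement (ii) follows from the standard inequalities
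$$
0\le q_{i-1}\le q_i,\qquad |p_i-q_i\xi|\le|p_{i-1}-q_{i-1}\xi|\le 1/q_i .
$$

For (iii), let $\sigma$ run over $\mat\ell001$ and $\mat1{cj}0\ell$, $0\le j<\ell$. These matrices are diagonal modulo $c$. They represent the integer matrices of determinant $\ell$ modulo left multiplication by $\SL$, because $\ell\nmid c$. Choose $g\in\SL$ with top row in the class $x$. By the definition of $T_\ell$,
$$
a_\ell\,\Phi(g)=\sum_\sigma\Big\{\frac{\sigma g0}{c},\frac{\sigma g\infty}{c}\Big\}.
$$
The matrices $\sigma g$ form another system of representatives. So $\sigma g=g'\tau$ with $g'\in\SL$, where $\tau$ runs once over $\mat\ell001$ and $\mat1j0\ell$, $0\le j<\ell$. We have $\tau\infty=\infty$, and \eqref{tele} shows that the term of index $\sigma$ equals $\sum_i\Phi(g'h_i(\tau0))$. Now
$$
\ell\, g'h_i(\tau0)=\sigma gM\qquad\text{with}\qquad M=\tau^*h_i(\tau0),
$$
so the top row of $g'h_i(\tau0)$ lies in the class $xM$. As $\tau$ and $i$ vary, $M$ runs over $\HH_\ell$. \epf

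Let $K$ be a complex function on $\PP(\Z/c\Z)$. For an integer matrix $\gamma$ with determinant prime to $c$ we define the \emph{correlation sum}
$$
\Cor(\gamma)=\sum_{x\in\PP(\Z/c\Z)}K(x)\overline{K(x\gamma)}.
$$
For $Y,Z>0$, let $\BB_Y(Z)$ be the set of such matrices $\gamma=\mat ABCD$ with
$$
|A|,|D|\le8Z,\qquad |B|\le 8ZY,\qquad |C|\le 8Z/Y .
$$

\begin{thm}\label{ampl}
Suppose that $T_\ell f=a_\ell f$ for all primes $\ell\nmid N$ and that $c$ is large in terms of $f$. Put $L=c^{1/4}$. Then for every function $K$,
$$
\Big|\sum_x\Phi(x)K(x)\Big|^2\ll\frac{c^{1+\eps}}{L^3}\max_{\frac1{4L}\le Y\le4L}\Bigg(\sum_{\gamma\in\BB_Y(L)}|\Cor(\gamma)|+L^2\sum_{\substack{\gamma\in\BB_Y(1)\\ \det\gamma=1}}|\Cor(\gamma)|\Bigg).
$$
\end{thm}

\pf We may assume $f\ne0$. Let $\ell$ run over the primes in $(L,2L]$ which do not divide $c$; this excludes at most four primes. The $a_\ell$ are the eigenvalues of a newform, so they are real and $|a_\ell|\le2\sqrt\ell$. The prime number theorem for the Rankin--Selberg $L$-function gives $\sum_\ell a_\ell^2/\ell\sim L/\log L$ (see \cite{Ra} and \cite[Chapter 5]{IK}). Therefore
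\begin{equation}\label{lower}
\sum_\ell|a_\ell|\gg L^{3/2}/\log L .
\end{equation}
Let $\HH$ be the union of the $\HH_\ell$, so that $|\HH|\ll L^2$. For $M\in\HH_\ell$ let $\omega_M$ be the sign of $a_\ell$. By Proposition \ref{hecke} (iii),
\begin{equation}\label{ident}
\Big(\sum_\ell|a_\ell|\Big)\sum_x\Phi(x)K(x)=\sum_x\Phi(x)\sum_{M\in\HH}\omega_MK(xM^*).
\end{equation}

We split $\HH$ into $O(\log L)$ subsets $\HH(Q)$ by the condition $Q\le\|v_2\|<2Q$, where $Q$ is a power of $2$ and $1\le Q\le 2L$. On $\HH(Q)$ we have $\|v_1\|\le2L/Q$. By Lemma \ref{log}, $\sum_x|\Phi(x)|^2\ll c^{1+\eps}$. The Cauchy--Schwarz inequality then bounds the squared modulus of the contribution of $\HH(Q)$ to \eqref{ident} by a constant times
\begin{equation}\label{CS}
c^{1+\eps}\sum_{M,M'\in\HH(Q)}|\Cor(MM'^*)|.
\end{equation}
Up to sign, the diagonal entries of $\gamma=MM'^*$ are $\det(v_1,v_2')$ and $\det(v_2,v_1')$, the upper right entry is $\det(v_1,v_1')$ and the lower left entry is $\det(v_2,v_2')$. So $\gamma\in\BB_Y(L)$ with $Y=L/Q^2$. It remains to count the pairs $(M,M')$ which give the same $\gamma$. Put $\ell=\det M$, one of the at most two prime factors of $\det\gamma$.

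Suppose $\gamma\not\equiv0\pmod\ell$. The lattice $\gamma\Z^2+\ell\Z^2$ is contained in $M\Z^2$ and is strictly larger than $\ell\Z^2$, so it equals $M\Z^2$. Thus $\gamma$ and $\ell$ determine the coset $M\,\SL$. There are $O(\log L)$ choices for $M$, and $M$ determines $M'$.

Suppose $\gamma\equiv0\pmod\ell$. Then $\det M'=\ell$ and $\gamma=\ell\gamma_1$, where $\gamma_1\in\BB_Y(1)$ has determinant $1$ and $\Cor(\gamma)=\Cor(\gamma_1)$. Since $M=\gamma_1M'$, each $\gamma_1$ comes from $O(L^2)$ pairs.

Inserting these two counts in \eqref{CS} and using \eqref{lower} and \eqref{ident}, we obtain the theorem. \epf

\section{Correlation sums}

From now on $m$ and $n$ are non-zero integers and $R(t)=mt+n/t$. We take
\begin{equation}\label{K}
K(1:t)=e\big(R(t)/c\big)\qquad\text{for }t\in(\Z/c\Z)^\times,
\end{equation}
and $K=0$ at the other points of $\PP(\Z/c\Z)$. For $\gamma=\mat ABCD$ we put
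$$
\varphi(t)=R(t)-R\Big(\frac{B+Dt}{A+Ct}\Big),\qquad\varphi_1=\varphi',\qquad\varphi_2=\tfrac12\varphi''.
$$
A residue class, or a $p$-adic integer, $t$ is called \emph{admissible} if $t(A+Ct)(B+Dt)$ is a unit. At an admissible point of $\Z_p$ all Taylor coefficients of $\varphi$ lie in $\Z_p$. We have
$$
\Cor(\gamma)=\sum_{\substack{t\bmod c\\ t\text{ admissible}}}e\big(\varphi(t)/c\big).
$$
For $r$ prime to $\det\gamma$ we count the degenerate critical points of $\varphi$ modulo $r$:
$$
\nu_r(\gamma)=\#\{t\bmod r\ :\ t\text{ admissible},\ \varphi_1(t)\equiv\varphi_2(t)\equiv0\bmod r\}.
$$
We set $\nu_r(\gamma)=0$ if $r$ is not prime to $\det\gamma$. This number is multiplicative in $r$ and depends only on $\gamma$ modulo $r$, and $\nu_1(\gamma)=1$.

In the proofs of this section, $|\cdot|_p$ is the $p$-adic absolute value, $v$ is the corresponding valuation and $\Z_p$ has measure $1$. We use the following familiar estimate several times.

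\begin{lem}\label{sub}
Let $P\in\Q_p[t]$ have degree at most $d$, and let $i\ge1$ and $\eta,\delta>0$. The set of $t\in\Z_p$ with $|P(t)|_p\le\eta$ and $|P^{(i)}(t)|_p\ge\delta$ has measure at most $d(\eta/\delta)^{1/i}$.
\end{lem}

\pf Away from the roots $\xi\in\overline{\Q}_p$ of $P$, the quotient $P^{(i)}(t)/P(t)$ is a sum of products of $i$ factors $(t-\xi)^{-1}$. So every point of the set is within $(\eta/\delta)^{1/i}$ of a root. A disc of radius $\rho$ meets $\Z_p$ in a set of measure at most $\rho$. \epf

The next proposition combines Weil's bound with the stationary phase method for prime powers (see \cite[\S12.3]{IK}).

\begin{prop}\label{stat}
For every $\gamma$ with determinant prime to $c$,
$$
\Cor(\gamma)\ll c^{1/2+\eps}\sum_{r\mid c}\min\big(r,\sqrt c/r\big)\,\nu_r(\gamma).
$$
\end{prop}

\pf By the Chinese remainder theorem, $\Cor(\gamma)$ is a product over the prime powers $q=p^k\,\|\,c$ of sums $\Cor_q=\sum_te(w\varphi(t)/q)$, where $w$ is a unit and $t$ runs over the admissible classes modulo $q$. Put $u=\lceil k/4\rceil$. We will show that, with an absolute constant,
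\begin{equation}\label{local}
\Cor_q\ll\sqrt q\sum_{0\le i<u}p^i\nu_{p^i}(\gamma)+q\,p^{-u}\nu_{p^u}(\gamma).
\end{equation}
The coefficient of $\nu_{p^i}(\gamma)$ here is $\sqrt q\min(p^i,\sqrt q/p^i)$ for all $0\le i\le u$. A product of minima is at most the minimum of the products, so the proposition follows from \eqref{local}. We may assume $q>32$.

Let $k=1$. The numerator and denominator of $\varphi$ have degree at most $4$. If $\varphi$ is not constant modulo $p$, Weil's bound for rational functions \cite{MM} gives $\Cor_p\ll\sqrt p$. If it is constant, every admissible $t$ is counted by $\nu_p(\gamma)$, and $|\Cor_p|\le\nu_p(\gamma)$.

Let $k\ge2$ and $h=\lfloor k/2\rfloor$. Then $h\ge u$, and $h>u$ if $p=2$. We write $\Cor_q$ as $q$ times an integral over the admissible points of $\Z_p$. The points where $p^u$ divides both $\varphi_1$ and $\varphi_2$ contribute at most the last term of \eqref{local}. The others form the sets
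$$
\UU_i=\{t\text{ admissible}:\ \min(v(\varphi_1(t)),v(\varphi_2(t)))=i\}\qquad(0\le i<u).
$$
Each $\UU_i$ is a union of classes modulo $p^h$, and it is empty unless $\nu_{p^i}(\gamma)\geq1$. As $3h\ge k$, for $z\in\Z_p$ we have
$$
\varphi(t+p^hz)\equiv\varphi(t)+p^h\varphi_1(t)z+p^{2h}\varphi_2(t)z^2\pmod{p^k}.
$$
If $k$ is even or $i\ge1$, the quadratic term disappears, and the integral over the class of $t$ vanishes unless $v(\varphi_1(t))\ge k-h$. If $k$ is odd and $i=0$, the integral vanishes unless $v(\varphi_1(t))\ge h$. In that event $\varphi_2(t)$ is a unit, and the mean over the class is a normalized quadratic Gauss sum, which is $O(p^{-1/2})$.

On the classes which contribute we have $v(\varphi_1)\ge h>i$, hence $v(\varphi_2)=i$. The polynomial $P(t)=t^2(A+Ct)^2(B+Dt)^2\varphi_1(t)$ has degree at most $6$, and on these classes $|P|_p=|\varphi_1|_p$ and $|P'|_p=|2|_p\,p^{-i}$. By Lemma \ref{sub}, their total measure is $O(p^{i-(k-h)})$ in the first case and $O(p^{-h})$ in the second. In both cases $\UU_i$ contributes $O(p^i\sqrt q)$ to $\Cor_q$. \epf

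We now show that $\nu_r(\gamma)$ has mean value about $1/r$, even when only the second column of $\gamma$ varies. It is important that two entries suffice, because we will apply the result to moduli $r$ larger than the entries of $\gamma$.

\begin{prop}\label{mean}
There is an absolute constant $\theta_1$ such that, for all $r\ge1$ and all integers $A$ and $C$,
$$
\sum_{B,D\bmod r}\nu_r\mat ABCD\ll(mn,r)^{\theta_1}\,r^{1+\eps}.
$$
\end{prop}

\pf The sum is multiplicative in $r$. Let $r=p^j$ and $\eta=p^{-j}$. We write $X\preceq X'$ to mean $X\le c_0|42mn|_p^{-c_0}X'$ with an absolute constant $c_0$. If $p^j\mid mn$, the trivial bound $r^3=r(mn,r)^2$ is enough. Otherwise $|mn|_p^{-1}=(mn,r)$. So it suffices to show that the set
$$
V=\{(t,B,D)\in\Z_p^3:\ t\text{ admissible},\ p\nmid AD-BC,\ |\varphi_1(t)|_p\le\eta,\ |\varphi_2(t)|_p\le\eta\}
$$
has volume $\preceq j\eta^2$. We may assume $\eta<|4n^2|_p^2$, since the claim is trivial otherwise.

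\emph{Reduction to a plane curve.} Put
$$
s=\frac{B+Dt}{A+Ct},\qquad\lambda=\frac{AD-BC}{(A+Ct)^2},\qquad\kappa=\frac{C}{A+Ct},\qquad U=\frac n{t^3}+\kappa R'(t).
$$
For fixed $t$ the map $(B,D)\mapsto(s,\lambda)$ is linear with unit determinant, and $s$ and $\lambda$ are units on $V$. The chain rule gives
$$
\varphi_1=R'(t)-\lambda R'(s),\qquad\varphi_2+\kappa\varphi_1=U-n\lambda^2/s^3 .
$$
By the second equation, $|U|_p=|n|_p$ on $V$, and for given $(t,s)$ the variable $\lambda$ lies in a set of measure $\preceq\eta$. Eliminating $\lambda$ we find
\begin{equation}\label{curve}
|G(t)-H(s)|_p\le\frac{\eta}{|n|_p^{2}},\qquad\text{where}\quad G(t)=\frac{R'(t)^2}{U},\quad H(s)=\frac{(ms^2-n)^2}{ns}.
\end{equation}
It remains to prove that the pairs $(t,s)$ which satisfy \eqref{curve}, with $t$, $s$, $A+Ct$ units and $|U|_p=|n|_p$, have area $\preceq j\eta$. We use the identities
\begin{gather}
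H'(s)=\frac{(ms^2-n)(3ms^2+n)}{ns^2},\label{id1}\\
27H(s)^2+256mn=\frac{(3ms^2+n)^2(3m^2s^4-14mns^2+27n^2)}{n^2s^2},\label{id2}\\
G'=\frac{R'E}{t^4U^2},\qquad\text{where}\quad E=t^4U^2+3mn.\label{id3}
\end{gather}
The last one follows from $\kappa'=-\kappa^2$, which gives $2R''U-R'U'=U^2+3mn/t^4$.

\emph{The function $W=27G^2+256mn$ has no triple zero.} For the moment regard $m,n,t,\kappa$ as indeterminates. Consider the ring
$$
\Lambda=\Z[\tfrac16][m^{\pm1},n^{\pm1},t^{\pm1},\kappa,U^{-1}]
$$
with the derivation $m'=n'=0$, $t'=1$, $\kappa'=-\kappa^2$, and compute modulo the ideal $(W,W',W'')$. Since $27G^2=-256mn$, both $G$ and $R'$ are units. From $W'=W''=0$ we get $G'=G''=0$, and then $E=E'=0$ by \eqref{id3} and its derivative. The identity
$$
(E-3mn)G^2=(tR')^4
$$
holds in $\Lambda$, and its derivative now gives $(tR')'=m+n/t^2=0$. Hence $(tR')^2=-4mn$ and $-3mnG^2=16m^2n^2$, so that $0=W=112mn$. Thus $7$ belongs to the ideal: we have
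$$
7=X_0W+X_1W'+X_2W''
$$
with three fixed elements $X_i$ of $\Lambda$. At the points $t$ under consideration $|X_i|_p\preceq1$. Therefore
\begin{equation}\label{triple}
\max\big(|W(t)|_p,|W'(t)|_p,|W''(t)|_p\big)\succeq1.
\end{equation}

\emph{The area.} We sort the pairs $(t,s)$ by the value of
$$
\delta=\max\Big(\sqrt\eta,\ \min\big(|ms^2-n|_p,|3ms^2+n|_p\big)\Big).
$$
There are $O(j)$ possible values. Fix one of them.

For given $t$, the variable $s$ lies in a set of measure $\preceq\eta/\delta$. If $\delta=\sqrt\eta$, this follows from Lemma \ref{sub} applied to the two quadratic polynomials. Suppose $\delta>\sqrt\eta$. Since $(3ms^2+n)-3(ms^2-n)=4n$, the product of the two quadratic polynomials has absolute value at least $|4n|_p\delta$. The polynomial $P(s)=ns(H(s)-G(t))$ satisfies $|P(s)|_p\le\eta/|n|_p<|4n|_p\delta$. So $P'=nsH'+P/s$ satisfies $|P'(s)|_p\ge|4n|_p\delta$ by \eqref{id1}, and Lemma \ref{sub} applies again.

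Next, the $t$ which occur form a set of measure $\preceq\delta$. If $|ms^2-n|_p\le\delta$, then $|G(t)|_p\preceq\delta^2$ by \eqref{curve}. Hence $|mt^2-n|_p\preceq\delta$, and Lemma \ref{sub} gives the claim. If $|3ms^2+n|_p\le\delta$, then $|W(t)|_p\preceq\delta^2$ by \eqref{curve} and \eqref{id2}. We have
$$
U=\frac{nA+mCt^3}{t^3(A+Ct)},\qquad G=\frac{(mt^2-n)^2(A+Ct)}{t(nA+mCt^3)}.
$$
So $P_1=t^2(nA+mCt^3)^2\,W$ is a polynomial of degree at most $10$. The factor in front of $W$ has integer coefficients and has absolute value $|n|_p^2$ at our points. Thus $|P_1(t)|_p\preceq\delta^2$, and \eqref{triple} holds with $P_1$ in place of $W$. Either $\delta\succeq1$ and there is nothing to prove, or Lemma \ref{sub} with $i=1$ and $i=2$ bounds the measure by $\preceq\delta^2+\delta$.

Each value of $\delta$ therefore contributes an area $\preceq\delta\cdot\eta/\delta=\eta$, as required. \epf

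Translations occur with large multiplicity in Theorem \ref{ampl}, so we treat them separately.

\begin{lem}\label{unip}
For $b\neq0$ we have $\Cor\mat1b01\ll(nb,c)^2\,c^{1/2+\eps}$.
\end{lem}

\pf Here
$$
\varphi_1=-\frac{nb\,(2t+b)}{t^2(t+b)^2},\qquad\varphi_2=\frac{nb\,(3t^2+3tb+b^2)}{t^3(t+b)^3},
$$
and $(2t+b)^2-(3t^2+3tb+b^2)=t(t+b)$ is a unit at admissible points. So $\nu_r=0$ unless $r\mid nb$. We conclude by Proposition \ref{stat} and the trivial bound $\nu_r\le r$. \epf

\section{Combining the estimates: proof of the bound}

\begin{thm}\label{thmmain}
There is an absolute constant $\theta>0$ with the following property. Let $f$ be a cusp form of weight $2$ for $\Gamma_0(N)$ and let $\eps>0$. Then for all non-zero integers $m,n$ and all positive multiples $c$ of $N$,
$$
S^*(m,n;c)\ll_{f,\eps}(mn,c)^\theta\,c^{7/8+\eps}.
$$
\end{thm}

\pf The sum is linear in $f$, so we may assume that $f$ is an eigenform of all $T_\ell$ with $\ell\nmid N$. We may also assume that $c$ is large. By \eqref{Phia} and \eqref{K} we have $S^*(m,n;c)=\sum_x\Phi(x)K(x)$, and we apply Theorem \ref{ampl}. Recall that $L^2=\sqrt c$. Conjugation by $\mat0110$ exchanges $m$ with $n$ and $Y$ with $1/Y$, so it is enough to consider $1\le Y\le4L$.

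In $\BB_Y(L)$ there are $O(L^2/Y)$ choices for $(A,C)$. The range of $(B,D)$ is covered by $O(Y(L/r+1)^2)$ complete systems of residues modulo $r$. Proposition \ref{mean} gives, for $r\mid c$,
$$
\sum_{\gamma\in\BB_Y(L)}\nu_r(\gamma)\ll(mn,c)^{\theta_1}c^\eps L^2\Big(\frac{L^2}{r}+r\Big).
$$
Since $\min(r,L^2/r)\,(L^2/r+r)\le2L^2$, Proposition \ref{stat} yields
\begin{equation}\label{first}
\sum_{\gamma\in\BB_Y(L)}|\Cor(\gamma)|\ll(mn,c)^{\theta_1}c^{1/2+\eps}L^4=(mn,c)^{\theta_1}c^{3/2+\eps}.
\end{equation}

If $Y\le8$, the set $\BB_Y(1)$ has $O(1)$ elements, each with $|\Cor(\gamma)|\le c$. If $Y>8$, its elements of determinant $1$ are of the form $\pm\mat1b01$ with $|b|\le32L$. We have
$$
\sum_{1\le b\le32L}(b,c)^2\le\sum_{\substack{r\mid c\\ r\le32L}}32Lr\ll c^\eps L^2 .
$$
Using the trivial bound for $b=0$ and Lemma \ref{unip} for $b\ne0$, we get in both cases
\begin{equation}\label{second}
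L^2\sum_{\substack{\gamma\in\BB_Y(1)\\ \det\gamma=1}}|\Cor(\gamma)|\ll L^2\big(c+(n,c)^2c^{1/2+\eps}L^2\big)\ll(mn,c)^2c^{3/2+\eps}.
\end{equation}

Put $\theta=\max(\theta_1,2)/2$. By Theorem \ref{ampl}, \eqref{first} and \eqref{second},
$$
|S^*(m,n;c)|^2\ll(mn,c)^{2\theta}\,c^{5/2+\eps}L^{-3}=(mn,c)^{2\theta}c^{7/4+\eps}.
$$
\epf

\begin{coro}
Let $mn\ne0$. Then $\beta\le7/8$, and the series $\sum_{N\mid c}S^*(m,n;c)c^{-2s}$ converges absolutely for $\mathrm{Re}(s)>15/16$. For the forms $f$ of Theorem \ref{thmDFS}, formula \eqref{sumS} holds with the error term $O(x^{49/72+\eps})$ and with no hypothesis on $\beta$.
\end{coro}

\pf The first two statements follow from $(mn,c)\le|mn|$. If $\beta>0$, Theorem \ref{thmDFS} now applies, and $7\beta/9\le49/72$. If $\beta\le0$, the left hand side of \eqref{sumS} is $O(x^\eps)$, and the formula holds with no main term. \epf

Because the bound is polynomial in $m$ and $n$, it also applies to sharp cutoffs in $a/c$ and $d/c$. For an arc $I$ of $\mathbb R/\Z$, let $\psi_I$ be its indicator function minus its length.

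\begin{coro}
There is an absolute constant $\delta_0>0$ such that, for all arcs $I$ and $J$ and all positive multiples $c$ of $N$,
$$
\sum_{\substack{a,d\bmod c\\ ad\equiv1\bmod c}}\Big\{\frac ac,\infty\Big\}\,\psi_I\Big(\frac ac\Big)\,\psi_J\Big(\frac dc\Big)\ll_f c^{1-\delta_0}.
$$
\end{coro}

\pf Convolve $\psi_I$ and $\psi_J$ with a smooth probability density of width $\Delta$. This changes each function only within $\Delta$ of the ends of its arc, so by Lemma \ref{log} it changes the sum by $O((\Delta c+1)\log2c)$. The Fourier coefficients $u_m$ of each new function satisfy $u_0=0$ and $\sum_m|m|^\theta|u_m|\ll\Delta^{-\theta-1}$. By Theorem \ref{thmmain} the smoothed sum is $O(\Delta^{-2\theta-2}c^{7/8+\eps})$. We take $\Delta=c^{-1/(16\theta+24)}$. \epf

\section{Remarks on the limits of the method}

The estimate \eqref{first} expresses square root cancellation in the correlation sums on average. With primes of a general size $L$, the pairs $M=M'$ in \eqref{CS} contribute about $c^2/L$ to the bound for $|S^*|^2$. The other pairs, at size $\sqrt c$ each, contribute about $c^{3/2}L$. So $7/8$ is the limit of the argument as long as the correlation sums are added in absolute value. To approach $1/2$ in this way one would need cancellation between different matrices $\gamma$.

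The condition $mn\neq0$ is essential to the proof. If $c\mid n$, the function $e(R(t)/c)$ is an additive character, the translations in Lemma \ref{unip} give no cancellation, and Theorem \ref{ampl} gives no power saving.

Finally, one could replace $\{a/c,\infty\}$ in \eqref{S} by one of its powers, or by a unitary character of $\Gamma_0(N)$ formed from it. The relation in Proposition \ref{hecke} (iii) is linear in $\Phi$, and our argument does not apply to these sums.

\end{document}
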